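# An entropic de Finetti theorem for spreadable fermionic states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fermionic de Finetti theorem of Krumnow, Zimborás and Eisert approximates $k$ out of $V$ sites of a permutation invariant state by a mixture of mode product states. Its trace-norm error tends to zero only for $k\ll V^{2/3}$. We prove a theorem in relative entropy that covers every $k\le V$. With $p$ modes per site, the error is at most $11\cdot4^p(k/V)\log(V+1)$, and we show that this order is optimal in all three parameters. The state only has to be invariant under order-preserving relabelings of the sites, and it may be entangled with an arbitrary environment. As consequences, the trace-norm approximation extends to $k\ll V/\log V$, and the entire system lies within relative entropy $O(4^p\log V)$ of a mixture of product states. The corresponding operator inequality, on which the postselection technique rests, fails by an exponential factor under this symmetry.

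## I. Introduction

Quantum de Finetti theorems turn a symmetry into approximate independence. For a permutation invariant state of $V$ distinguishable systems of dimension $d$, the state of $k$ systems is within trace distance $O(d^2k/V)$ of a mixture of i.i.d. states [1]. This has recently been sharpened to $O(dk/V)$ [2] and strengthened to an operator inequality [3]. For the entire system, the postselection theorem dominates the state by a polynomial multiple of such a mixture [4]. Bounds in relative entropy have also been studied for exchangeable random variables [5].

Anti-commutation prevents a direct transfer of these results to fermionic modes. The infinite case was treated in Ref. [6]. For $V$ sites with $p$ modes each, Krumnow, Zimborás and Eisert [7] proved

$$
\Big\|\rho_k-\sum_l a_l\,\xi_l^{\otimes k}\Big\|_1\le \frac{2}{\sqrt3}\,\frac{4^p(k-1)^{3/2}}{V}+\frac{2\cdot4^pk}{V}. \tag{1}
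$$

They make two assumptions: invariance under order-preserving relabelings of the sites, and full permutation invariance of observables that are even on every site. The first term in (1) is of fermionic origin, and better theorems for distinguishable systems do not affect it. Later work has addressed Hamiltonians on interaction graphs [8] and Gaussian states [9].

The first assumption alone is known as *spreadability*. It is equivalent to exchangeability for infinite classical sequences [10] and on the infinite fermionic chain [11], but it is strictly weaker for finite systems [7, 10].

In this work we prove, for every spreadable state and every $k\le V$,

$$
D\Big(\rho_{Ek}\,\Big\|\,\sum_l a_l\,\chi_l\otimes\xi_l^{\otimes k}\Big)\le 11\cdot4^p\,\frac kV\log(V+1), \tag{2}
$$

where $E$ is an environment of arbitrary size. Compared with (1), the second symmetry assumption is removed, an environment is allowed, the error is measured in relative entropy, and the bound stays informative up to $k=V$. We give matching lower bounds. They show that the logarithm, which is absent for exchangeable distinguishable systems with $k\ll V/d^2$ [3], is unavoidable for fermions.

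A spreadable state cannot be symmetrized as a whole without changing it. We therefore expand its entropy by the chain rule, and in each term we symmetrize only the sites that have not been conditioned on. Each term is then bounded through a Jucys–Murphy element of the symmetric group, and these bounds add up to a function of a single Young diagram.

Section II fixes the setting and provides three preparatory lemmata. Section III proves the main result, Theorem 7. Section IV discusses optimality, consequences, and the relation to postselection.

## II. Setting and preparation

### A. Definitions

Each of the sites $A_1,\dots,A_V$ carries $p\ge1$ modes with Majorana operators $\gamma_j^\alpha$. The Fock space of one site is $\mathcal H=\mathcal H_+\oplus\mathcal H_-$, of dimension $d=2^p$, and $P_j$ is the parity of site $j$. The environment $E$ is a finite, possibly empty, set of further modes. Fermionic states are even, that is, they commute with the total parity.

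We use the Jordan–Wigner representation in the order $E,A_1,\dots,A_V$, and abbreviate $A^k=A_1\cdots A_k$. The reduced states on $EA^k$ and $A^k$ are $\rho_{Ek}$ and $\rho_k$. We write $S$ for the von Neumann entropy, $H$ for the Shannon entropy, and $D(\rho\|\sigma)=\operatorname{tr}\rho(\log\rho-\log\sigma)$. Logarithms are natural.

**Definition 1 (Spreadable state).** A fermionic state on $EA^V$ is *spreadable* if, for all $j_1<\dots<j_k$, its reduced state on $EA_{j_1}\cdots A_{j_k}$ equals $\rho_{Ek}$ after relabeling $j_i$ as $i$.

For empty $E$ this is Condition (1) in Definition 1 of Ref. [7]. All states considered there are therefore spreadable.

**Definition 2 (De Finetti states).** The set $\mathcal M_k$ consists of the convex combinations of states $\chi\otimes\xi^{\otimes k}$, where $\chi$ is an even state of $E$ and $\xi$ is an even state of one site.

This set is compact and convex. By Carathéodory's theorem, every integral of such product states is a finite mixture of them.

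As in Ref. [7], $C$ denotes the pinching with respect to all $P_j$. Its fixed points are called *locally even*. If $\sigma$ is locally even, then

$$
D(\rho\|\sigma)=S(C\rho)-S(\rho)+D(C\rho\|\sigma). \tag{3}
$$

### B. Preliminaries

The symmetric group acts on $m$ sites by unitaries $U_\pi$ with $U_\pi\gamma_j^\alpha U_\pi^\dagger=\gamma^\alpha_{\pi(j)}$. An adjacent transposition maps $|a,b\rangle$ to $(-1)^{|a||b|}|b,a\rangle$, where $|a|\in\{0,1\}$ is the parity. On locally even operators, conjugation by $U_\pi$ is the ordinary permutation of tensor factors.

We call an operator *symmetric* if it commutes with all $U_\pi$, and we write $\bar\rho$ for the average of $U_\pi\rho U_\pi^\dagger$. If $\rho$ is spreadable, the reduced state of $\bar\rho$ on any $m$ sites is $\overline{\rho_m}$.

We use three known facts.

* **Hook theorem** [12]. There is a decomposition $\mathcal H^{\otimes m}=\bigoplus_\lambda\mathbb C^{q_\lambda}\otimes[\lambda]$ into irreducible representations $[\lambda]$ of dimension $f_\lambda$. Only Young diagrams with $\lambda_{d/2+1}\le d/2$ occur, so each has at most $d/2$ diagonal boxes.
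* **Jucys–Murphy elements** [13]. The operators $X_j=\sum_{i>j}U_{(j\,i)}$ commute. On $[\lambda]$, every joint eigenvalue $(x_1,\dots,x_m)$ lists the contents of the boxes of $\lambda$ in some order. The content of a box is its column index minus its row index.
* **Strong subadditivity** holds for fermionic subsystems [14].

With $\Pi_\lambda$ the isotypic projectors, define

$$
g(x)=d+|x|,\qquad \Lambda_m=\sum_\lambda(\log f_\lambda)\,\Pi_\lambda .
$$

**Lemma 1 (Contents and dimensions).** On $m$ sites,
$$\sum_{j=1}^m\log g(X_j)\le\log m!-\Lambda_m+d^2\log(m+1).$$

*Proof.* Fix $\lambda$ with $\delta\le d/2$ diagonal boxes. Cut it into horizontal strips with contents $0,\dots,a_i-1$ and vertical strips with contents $-1,\dots,-b_i$, where $i\le\delta$. On $[\lambda]$,

$$
\prod_jg(X_j)=\prod_{i\le\delta}a_i!\,b_i!\binom{d+a_i-1}{a_i}\binom{d+b_i}{b_i}\le(m+1)^{d^2}\prod_{i\le \delta}a_i!\,b_i! .
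$$

A standard tableau is determined by the sets of entries in these strips. Hence $f_\lambda\le m!/\prod_ia_i!\,b_i!$. ∎

**Lemma 2 (Entropy of symmetric states).** Every symmetric state $\tau$ on $m$ sites satisfies
$$S(C\tau)\le\operatorname{tr}(\tau\Lambda_m)+\tfrac32d^2\log(m+1).$$

*Proof.* Expand a symmetric operator in products $\Gamma_1\cdots\Gamma_m$, where $\Gamma_j$ is one of the $d^2$ Majorana monomials of site $j$. Permutations permute these products up to signs, and there are at most $(m+1)^{d^2}$ orbits. Thus $q:=\sum_\lambda q_\lambda\le\sum_\lambda q_\lambda^2\le(m+1)^{d^2}$. Comparing $\tau$ with the state $\sum_\lambda\Pi_\lambda/(qf_\lambda)$ gives
$$S(\tau)\le\operatorname{tr}(\tau\Lambda_m)+d^2\log(m+1).$$

If the same odd monomial occurs on two sites, exchanging these sites reverses the sign of the product, so its coefficient vanishes. There are $d^2/2$ odd monomials per site. Therefore $\sqrt\tau=\sum_Tc_T$, where $c_T$ is odd exactly on the sites in $T$ and $|T|\le d^2/2$.

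The number of such sets is at most $\kappa=(m+1)^{d^2/2}$. The Cauchy–Schwarz inequality yields $\tau\le\kappa\sum_Tc_Tc_T^\dagger=\kappa\,C\tau$. Consequently $S(C\tau)-S(\tau)=D(\tau\|C\tau)\le\log\kappa$. ∎

For the next two lemmata, call the sites $B_1,\dots,B_m$, and put $F_i=U_{(1\,i)}$ and $X=X_1=\sum_{i\ge2}F_i$. The ordinary partial trace over the first tensor factor gives $\operatorname{tr}_{B_1}F_2=P_2$. Conjugating by $U_{(2\,i)}$ gives $\operatorname{tr}_{B_1}F_i=P_i$.

Let $W$ be a unitary representation of the symmetric group on an auxiliary space $R$. Put $W_i=W_{(1\,i)}$, $X'=\sum_{i\ge2}W_i$, and $L=B_2\cdots B_mR$. Let $\Pi$ project onto the vectors invariant under all $U_\pi\otimes W_\pi$, and let $\Pi'$ be the corresponding projector for the permutations fixing $1$. Since $m\Pi=(1+\sum_iF_iW_i)\Pi'$,

$$
m\operatorname{tr}_{B_1}\Pi=G\Pi',\qquad G=d+\sum_{i\ge2}P_iW_i . \tag{4}
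$$

Both $G$ and $X'$ commute with $\Pi'$. For $\Psi$ in the range of $\Pi$ and any function $u$,

$$
W_i\Psi=F_i\Psi,\qquad u(X')\Psi=u(X)\Psi . \tag{5}
$$

Finally, if a Hermitian operator $w$ commutes with a state $\tau$, then

$$
|\operatorname{tr}(\tau P_1w)|\le\operatorname{tr}(\tau|w|). \tag{6}
$$

**Lemma 3 (Reciprocal moment).** In every symmetric state on $m$ sites, $\langle1/g(X)\rangle\le d/m$.

*Proof.* By Schur's lemma, the expectation is the same for all symmetric states supported on a given $\Pi_\lambda$. It suffices to consider one such state for each $\lambda$.

Take $R=[\lambda]$, $q=\operatorname{tr}\Pi$, and the marginal of $\Pi/q$ on the sites. The positive operator $\Gamma=G\Pi'$ has rank at most $dq$. Set $u=1/g$ and $a=m\langle u(X)\rangle$. Equations (4) and (5) give $\operatorname{tr}(u(X')\Gamma)=qa$. Using also $P_iF_i=F_iP_1$ and (6),

$$
\operatorname{tr}\big(u(X')^2\Gamma^2\big)=m\operatorname{tr}\big(\Pi\,u(X')^2G\big)=mq\,\big\langle u(X)^2(d+XP_1)\big\rangle\le qa .
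$$

Hence $(qa)^2\le\operatorname{rank}(\Gamma)\,\|u(X')\Gamma\|_2^2\le dq^2a$, which gives $a\le d$. ∎

## III. A fermionic de Finetti theorem in relative entropy

We first show that a spreadable state has nearly the entropy of its symmetrized and locally even version, even when conditioned on the environment. We then construct a measurement that selects the one-site state, and combine the two results.

### A. Entropy of spreadable states

The central estimate concerns a single site. For distinguishable systems, (4) reduces to the operator $d+X'$, whose spectrum is familiar from port-based teleportation [15]. For fermions, $G$ need not commute with $X'$, and we have to control the resulting error.

**Lemma 4 (Conditional entropy of one site).** Let $E$ be any finite-dimensional system, and let $\tau$ be a state on $E\otimes\mathcal H^{\otimes m}$ that commutes with all $1\otimes U_\pi$. For $m\ge2$,

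$$
S(B_1|E)_\tau\ge\log m-\langle\log g(X)\rangle_\tau-\frac{d^2}m .
$$

For $m=1$ the inequality holds without the last term.

*Proof.* For $m=1$ the claim is $S(B_1|E)\ge-\log d$. Assume $m\ge2$.

*Step 1: purification.* Let $\Psi$ be the canonical purification of $\tau$, and let $W_\pi$ be the complex conjugate of $1\otimes U_\pi$ on the purifying space $R$. Then $\Pi\Psi=\Psi$, and purity gives $S(B_1|E)=-S(B_1|L)$. Monotonicity of relative entropy gives

$$
-S(B_1L)=D(\Psi_{B_1L}\|\Pi)\ge D(\Psi_L\|G\Pi'/m).
$$

Working on the range of $\Pi'$, we obtain

$$
S(B_1|E)\ge\log m-\operatorname{tr}(\Psi_L\log G). \tag{7}
$$

For $t\ge0$ put $h_t(x)=1/(g(x)+t)$. The logarithm is operator concave, so it lies below its tangent at $g(X')$:

$$
\log G\le\log g(X')+\int_0^\infty h_t(X')\big(G-g(X')\big)h_t(X')\,dt .
$$

If $G$ is singular, apply this to $G+\epsilon$ and let $\epsilon\to0$.

Write $h=h_t(X)$ and $F=F_2$. By (5) and the symmetry of $\tau$, the expectation of the integrand in $\Psi$ is

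$$
I_t=\sum_{i\ge2}\operatorname{tr}(\tau P_i\,hF_ih)-\langle|X|h^2\rangle=(m-1)\,\phi(FhFhF)-\langle|X|h^2\rangle , \tag{8}
$$

where $\phi(w)=\operatorname{tr}(\tau P_1w)$ for $w$ in the algebra generated by the $U_\pi$.

*Step 2: removing off-diagonal terms.* Let $Y=X_2$. The operator $\tau P_1$ commutes with all permutations fixing $1$, and in particular with $Y$. Moreover, $X$ is the central sum of all transpositions minus the sum of those fixing $1$. Hence $\phi$ is invariant under conjugation by $e^{isX}$ and $e^{isY}$ for all real $s$. We may therefore replace $w$ by its pinching $\mathbb D(w)$ onto the joint eigenspaces of $X$ and $Y$.

We compute this pinching with the relations behind Young's orthogonal form [13]. From $X=F+FYF$ we get $XF-FY=1$. Taking the expectation in a joint eigenvector shows that $|X-Y|\ge1$. Set $r=(X-Y)^{-1}$ and $K=F-r$. Then

$$
XK=KY,\qquad YK=KX,\qquad K^2=1-r^2 .
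$$

So $K$ exchanges the eigenvalues of $X$ and $Y$, which are never equal. Terms with an odd number of factors $K$ are thus removed by $\mathbb D$. With $\tilde h=h_t(Y)$,

$$
\mathbb D(FhFhF)=r^3h^2+r(1-r^2)(2h\tilde h-\tilde h^2)=rh^2-r(1-r^2)(h-\tilde h)^2 .
$$

Since $\mathbb D(F)=r$, symmetry and (6) give

$$
(m-1)\phi(rh^2)=(m-1)\phi(Fh^2)=\phi(Xh^2)\le\langle|X|h^2\rangle .
$$

Inserting this in (8) and applying (6) to the remaining term,

$$
I_t\le(m-1)\big\langle|r|\,(h-\tilde h)^2\big\rangle .
$$

*Step 3: integration.* For $0<x\le y$,

$$
\int_0^\infty\Big(\frac1{x+t}-\frac1{y+t}\Big)^2dt\le\frac{(y-x)^2}{xy^2}\le\frac{y-x}{xy}.
$$

Also $|r|\,|g(X)-g(Y)|\le1$. It follows that

$$
\int_0^\infty I_t\,dt\le(m-1)\Big\langle\frac1{g(X)g(Y)}\Big\rangle\le d\,\Big\langle\frac1{g(X)}\Big\rangle\le\frac{d^2}m .
$$

The second inequality is Lemma 3 for the sites $B_2,\dots,B_m$. It applies because $\tau/g(X)$ is positive and commutes with their permutations. The third inequality is Lemma 3 for all $m$ sites. Together with (7), this proves the claim. ∎

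**Lemma 5 (Entropy of spreadable states).** Every spreadable state $\rho$ on $EA^n$ satisfies

$$
S(A^n|E)_\rho\ge\operatorname{tr}(\rho_n\Lambda_n)-2d^2\log(n+1). \tag{9}
$$

In particular,

$$
S(A^n|E)_\rho\ge S(C\overline{\rho_n})-\tfrac72d^2\log(n+1). \tag{10}
$$

*Proof.* Fix $j$ and put $m=n-j+1$. Let $\tau$ be the average of $\rho$ over the permutations of $A_j,\dots,A_n$ only.

By spreadability, the reduced state of $\rho$ on $EA^{j-1}A_l$ is the same for all $l\ge j$. Hence $\tau$ and $\rho$ agree on $EA^j$. On the last $m$ sites, $\tau$ and $\bar\rho$ both reduce to $\overline{\rho_m}$. Lemma 4 with environment $EA^{j-1}$ therefore gives

$$
S(A_j|EA^{j-1})_\rho\ge\log m-\operatorname{tr}\big(\bar\rho\log g(X_j)\big)-\frac{d^2}m ,
$$

where the last term is absent for $m=1$.

Sum over $j$, and use $\sum_{m=2}^n1/m\le\log n$ and Lemma 1. Since $\Lambda_n$ is symmetric, it has the same expectation in $\rho$ and $\bar\rho$, and (9) follows. Lemma 2 then gives (10). ∎

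### B. Estimating the one-site state

We use the measurement obtained by purifying at random and then estimating a pure state. This idea, and its relation to the pretty good measurement, are taken from Refs. [16].

Let $s_n=\binom{n+d^2-1}{n}\le(n+1)^{d^2}$ be the dimension of the ordinary symmetric subspace of $(\mathcal H\otimes\mathcal H')^{\otimes n}$, where $\mathcal H'$ is a copy of $\mathcal H$. The projector onto it is $\Pi_{\rm s}=s_n\int|\theta\rangle\langle\theta|^{\otimes n}d\theta$, with $d\theta$ the uniform measure on unit vectors.

**Lemma 6 (Collective measurement).** Let $\tau$ be a locally even symmetric state on $n+m$ sites. There is a measurement on $n$ sites with locally even symmetric elements $M_\theta\,d\theta$ and the following property. If $\mu$ is the outcome distribution and $\tau^\theta$ is the conditional state of the other $m$ sites, then

$$
\int S(\tau_1^\theta)\,d\mu\le\frac{S(\tau_m)}m+d^2\,\frac{1+\log(n+1)}{n+1}.
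$$

*Proof.* Throughout this proof, permutations act without signs. Purify $\tau$ in the symmetric subspace, and average over $v^{\otimes(n+m)}$ acting on the copies, with $v$ a Haar random unitary. Call the result $\omega$. Measure $s_n|\theta\rangle\langle\theta|^{\otimes n}d\theta$ on $n$ doubled sites. Let $\omega^\theta$ be the conditional state of the rest, and $\tau^\theta$ its marginal without the copies.

We first show that $\mu$ and $\tau^\theta$ can be produced without access to the copies. By the invariance of $\omega$, we may replace each measurement element by its average over $v^{\otimes n}$. By Schur–Weyl duality, this average is a combination of permutations on the copies, with operator coefficients on the original sites. It is supported on the symmetric subspace, so it has the form $(M_\theta\otimes1)\Pi_{\rm s}$.

Tracing out the copies gives $M_\theta\Omega=s_n\xi_\theta^{\otimes n}$, where $\xi_\theta=\operatorname{tr}_{\mathcal H'}|\theta\rangle\langle\theta|$ and

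$$
\Omega=\operatorname{tr}_{\mathcal H'^{\otimes n}}\Pi_{\rm s}=s_n\int\xi_\theta^{\otimes n}\,d\theta .
$$

The operator $\Omega$ is positive, invertible, and a central combination of permutations. Thus $M_\theta=s_n\xi_\theta^{\otimes n}\Omega^{-1}$ is positive, is permutation invariant, and integrates to the identity. Since $\tau$ is locally even, we may replace $M_\theta$ by $C(M_\theta)$.

Monotonicity of relative entropy now gives

$$
mS(\tau_1^\theta)-S(\tau^\theta)=D\big(\tau^\theta\|(\tau_1^\theta)^{\otimes m}\big)\le D\big(\omega^\theta\|(\omega_1^\theta)^{\otimes m}\big)\le mS(\omega_1^\theta).
$$

The mean of $\langle\theta|\omega_1^\theta|\theta\rangle$ is $s_n/s_{n+1}=(n+1)/(n+d^2)$. Comparing $\omega_1^\theta$ with the state $(1+n|\theta\rangle\langle\theta|)/(n+d^2)$ yields

$$
\int S(\omega_1^\theta)\,d\mu\le\log\frac{n+d^2}{n+1}+\frac{d^2-1}{n+d^2}\log(n+1)\le d^2\,\frac{1+\log(n+1)}{n+1}.
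$$

Finally, $\int S(\tau^\theta)\,d\mu\le S(\tau_m)$ by concavity. ∎

### C. The de Finetti theorem

**Theorem 7 (Entropic fermionic de Finetti theorem).** Let $\rho$ be a spreadable fermionic state on an environment $E$ and $V$ sites with $p$ modes each. For every $1\le k\le V$ there is a state $\sigma=\sum_la_l\,\chi_l\otimes\xi_l^{\otimes k}\in\mathcal M_k$ such that

$$
D(\rho_{Ek}\|\sigma)\le11\cdot4^p\,\frac kV\log(V+1).
$$

For $k=V$, the constant $11$ can be replaced by $9/2$.

*Proof. The case $k>V/2$.* The state $\tilde\rho=C\bar\rho$ is invariant under ordinary permutations of the sites, so the postselection argument [4] applies to it.

Choose a purification $\Psi$ in the tensor product of a doubled environment and the symmetric subspace. Then $\Psi=s_V\int\psi_\theta\otimes\theta^{\otimes V}d\theta$ with $\psi_\theta=\langle\theta^{\otimes V}|\Psi\rangle$. By the Cauchy–Schwarz inequality,

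$$
|\Psi\rangle\langle\Psi|\le s_V^2\int|\psi_\theta\rangle\langle\psi_\theta|\otimes|\theta\rangle\langle\theta|^{\otimes V}d\theta .
$$

The right-hand side has trace $s_V$. Trace out the copies, and pinch with respect to the parities of $E$ and of all sites. This gives $\tilde\rho\le s_V\sigma$ for some $\sigma\in\mathcal M_V$.

As $\sigma$ is symmetric and locally even, $\operatorname{tr}\rho\log\sigma=\operatorname{tr}\tilde\rho\log\sigma$. The states $\rho$ and $\tilde\rho$ agree on $E$. Subadditivity and (10) now give

$$
\begin{aligned}
D(\rho\|\sigma)&=S(A^V|E)_{\tilde\rho}-S(A^V|E)_\rho+D(\tilde\rho\|\sigma)\\
&\le S(C\overline{\rho_V})-S(A^V|E)_\rho+\log s_V\le\tfrac92d^2\log(V+1).
\end{aligned}
$$

This settles $k=V$. For $k>V/2$ we restrict both states to $EA^k$ and use $9/2\le9k/V$.

*The case $k\le V/2$.* Put $n=\lfloor V/2\rfloor$ and $m=V-n$. Take the measurement of Lemma 6 for $\tau=C\overline{\rho_V}$. For $t\in\{0,\dots,n\}$, apply it in the state $\rho$ to the first $t$ and the last $n-t$ sites. This leaves a block of $m$ consecutive sites unmeasured.

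By spreadability, the outcome distribution is $\mu$ for every $t$. The conditional state $\rho^{t,\theta}$ of $E$ and the block is even and spreadable, and its average over $\theta$ is $\rho_{Em}$. Let $\chi^{t,\theta}$ and $\xi^{t,\theta}$ be its marginals on $E$ and on one site.

Averaging over $t$ places one unmeasured site uniformly among the $n$ measured ones. Because $M_\theta$ is symmetric and locally even,

$$
\frac1{n+1}\sum_{t=0}^n\xi^{t,\theta}=\tau_1^\theta .
$$

By concavity of the entropy and Lemmata 6 and 2, there is a value of $t$ for which

$$
\int S(\xi^{t,\theta})\,d\mu\le\frac{\operatorname{tr}(\rho_m\Lambda_m)+\frac32d^2\log(m+1)}m+d^2\,\frac{1+\log(n+1)}{n+1}. \tag{11}
$$

Fix this $t$. In any spreadable state, strong subadditivity gives

$$
S(A_{j+1}|EA^j)\le S(A_{j+1}|EA_2\cdots A_j)=S(A_j|EA^{j-1}),
$$

and hence $S(A^k|E)\ge(k/m)\,S(A^m|E)$. Apply this and (9) to each $\rho^{t,\theta}$. The right-hand side of (9) is affine in the state, so

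$$
\int S(A^k|E)_{\rho^{t,\theta}}\,d\mu\ge\frac km\Big(\operatorname{tr}(\rho_m\Lambda_m)-2d^2\log(m+1)\Big). \tag{12}
$$

Set $\sigma=\int\chi^{t,\theta}\otimes(\xi^{t,\theta})^{\otimes k}d\mu$. Joint convexity, (11) and (12) give

$$
\begin{aligned}
D(\rho_{Ek}\|\sigma)&\le\int\Big(kS(\xi^{t,\theta})-S(A^k|E)_{\rho^{t,\theta}}\Big)d\mu\\
&\le kd^2\Big(\frac{7\log(m+1)}{2m}+\frac{1+\log(n+1)}{n+1}\Big).
\end{aligned}
$$

Both $m$ and $n+1$ are at least $V/2$. Since $V\ge2$, we also have $1+\log(n+1)\le2\log(V+1)$. The last bracket is therefore at most $11\log(V+1)/V$. ∎

## IV. Optimality and implications

### A. Matching lower bounds

Theorem 7 is sharp already for fully symmetric states, and even if all locally even states are admitted as approximants.

**Theorem 8 (Optimality).** Let $V\ge4^p$. There are symmetric fermionic states with the following properties, for all $1\le k\le V$ and all locally even $\sigma$.

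(a) With an environment of $4^{p-1}$ modes,
$$D(\rho_{Ek}\|\sigma)\ge\frac{4^p}8\,\frac kV\log\frac V{16^p}.$$

(b) Without an environment,
$$D(\rho_k\|\sigma)\ge\frac{4^p}4\,\frac kV\log\frac k{8^p}.$$

*Proof.* Put $d_0=d/2$, $N=d_0^2$ and $\eta=k/V$. Attach to each site an ancilla $\mathbb C^{d_0}$ of even parity. Let $\theta$ be a maximally entangled vector in $\mathcal H_+\otimes\mathbb C^{d_0}$, and let $\beta_1,\dots,\beta_N$ be an orthonormal basis of $\mathcal H_-\otimes\mathbb C^{d_0}$.

For $T\subset\{1,\dots,N\}$, let $\Psi_T$ be the normalized symmetrization, with fermionic signs, of $\bigotimes_{i\in T}\beta_i\otimes\theta^{\otimes(V-|T|)}$. Define

$$
\text{(a)}\quad\Psi=2^{-N/2}\sum_T|T\rangle_E\otimes\Psi_T,\qquad\qquad\text{(b)}\quad\Psi=\Psi_{\{1,\dots,N\}},
$$

where $|T\rangle$ is the Fock basis of $E$. Tracing out the ancillas gives an even symmetric state $\rho$. By (3), it suffices to bound $S(C\rho_{Ek})-S(\rho_{Ek})$ from below.

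Regard $T$ as uniformly random in case (a), and as fixed in case (b). Let $J$ be the set of odd sites among the first $k$, and let $\nu=\mathbb E|J|=\eta\,\mathbb E|T|$. Given $T$, the odd sites form a uniformly random subset of size $|T|$. The entropy of $k$ exchangeable bits is concave in $k$, so

$$
H(J|T)\ge\eta\,\mathbb E\log\binom V{|T|}\ge\nu\log\frac VN .
$$

Given $J$, the remaining $k-|J|$ sites are maximally mixed on $\mathcal H_+$ and uncorrelated with $E$ and the sites in $J$.

In case (a), the state of $E$ given $J$ is diagonal in $T$, and $\nu=N\eta/2$. The Araki–Lieb inequality, applied to $E$ and the sites in $J$, gives

$$
S(C\rho_{Ek})\ge H(J)+H(T|J)+(k-2\nu)\log d_0\ge N\log2+\nu\log\frac VN+(k-2\nu)\log d_0 .
$$

In the pure state $\Psi$, the last $V-k$ sites together with their ancillas are supported on at most $2^N$ dimensions. The first $k$ ancillas have entropy at most $k\log d_0$. Hence $S(\rho_{Ek})\le N\log2+k\log d_0$. The difference is at least $\nu\log(V/(Nd_0^2))$, which proves (a).

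In case (b), $\nu=N\eta$ and $S(C\rho_k)\ge\nu\log(V/N)+(k-\nu)\log d_0$. The state of the first $k$ sites with their ancillas is a mixture of orthogonal vectors, labeled by the set of $\beta_i$ present. Each $\beta_i$ is present with probability $\eta$, so this state has entropy at most $N\eta\log(e/\eta)$. By the Araki–Lieb inequality, $S(\rho_k)\le k\log d_0+\nu\log(e/\eta)$. The difference is at least $\nu\log(k/(eNd_0))$, which proves (b). ∎

For $V\ge256^p$, the worst-case error in Theorem 7 is thus $\Theta\big(4^p(k/V)\log V\big)$ for every $k$, with universal constants. Without an environment, the same order is attained whenever $k\ge\max\{64^p,V^c\}$ for a fixed $c>0$. This includes the entire system.

### B. Implications for mean field descriptions

**Corollary 1 (Trace norm).** The state $\sigma$ of Theorem 7 satisfies

$$
\|\rho_{Ek}-\sigma\|_1\le2^p\sqrt{\frac{22\,k\log(V+1)}V}.
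$$

This is Pinsker's inequality. At fixed $p$ it extends the range of (1) from $k=o(V^{2/3})$ to $k=o(V/\log V)$. It is smaller than (1) once $2^pk\gg\sqrt{V\log V}$. Below that scale, (1) is the better trace-norm estimate for the states to which it applies.

With an environment, the square root cannot be avoided. For $p=1$, the state in Theorem 8(a) satisfies $|\langle i\gamma_E\gamma_j^1\rangle|=V^{-1/2}$, with the same sign for all $j$, for one Majorana operator $\gamma_E$ of $E$. The observable $i\gamma_E\sum_{j\le k}\gamma_j^1/\sqrt k$ has norm one and zero expectation in locally even states. The trace-norm error is therefore at least $\sqrt{k/V}$.

The next statement concerns observables on the entire system, about which (1) gives no information.

**Corollary 2 (Global observables and correlations).** Let $\rho$ be spreadable and $E$ empty. For every Hermitian operator $O$ on all $V$ sites,

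$$
\operatorname{tr}(\rho O)\le\max_{\xi\ \mathrm{even}}\log\operatorname{tr}\big(\xi^{\otimes V}e^O\big)+\tfrac92\,4^p\log(V+1).
$$

Moreover, the mutual information between disjoint sets of $a$ and $b$ sites is at most $\frac72\,4^p\log(1+\min\{a,b\})$.

*Proof.* The first claim follows from Theorem 7 and the inequality $\operatorname{tr}(\rho O)\le D(\rho\|\sigma)+\log\operatorname{tr}(\sigma e^O)$.

For the second, entropies of a spreadable state depend only on the number of sites. We may thus place the larger set first and regard it as the environment. Now apply (10) together with $S(\rho_n)\le S(C\overline{\rho_n})$. ∎

For $p\le3$, every even one-site state is a mixture of pure Gaussian states [17], a fact also used in Ref. [7]. In this case, which includes spin-$1/2$ fermions, the entire state of the $V$ sites lies within relative entropy $O(\log V)$ of a mixture of Gaussian states.

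### C. Comments on postselection

Our argument also applies to spreadable states of distinguishable systems of any dimension $d$, and there it is simpler. All $P_i$ in (4) become the identity, so (7) reads $S(B_1|E)\ge\log m-\langle\log(d+X)\rangle$. Jucys' identity [13] gives

$$
\frac1{V!}\prod_j(d+X_j)=\frac1{V!}\sum_\pi d^{\,\mathrm{cycles}(\pi)}U_\pi=s_V\int\xi_\theta^{\otimes V}d\theta .
$$

Summing the one-site bounds as in Lemma 5 therefore yields

$$
D\Big(\rho\,\Big\|\int\xi_\theta^{\otimes V}d\theta\Big)\le\log\binom{V+d^2-1}V .
$$

For exchangeable states this follows from the operator inequality of Ref. [4], with exactly the same constant. For spreadable states no polynomial operator inequality exists, so the entropic statement cannot be obtained in that way.

**Proposition 9 (Failure of postselection).** Let $p\ge2$ and let $V$ be divisible by $4$. There is a spreadable state $\rho$, diagonal in the Fock basis, such that $\rho\le\kappa\sigma$ with $\sigma\in\mathcal M_V$ forces $\kappa\ge e^{V/200}$.

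The proof is given in the appendix.

## V. Outlook

We have determined the order of the de Finetti error in relative entropy for spreadable fermionic states with an environment, for subsystems of every size. Order-preserving symmetry alone confines the deviation of the entire system from a mixture of product states to $O(4^p\log V)$.

Two questions remain open. Without an environment and for $k=V^{o(1)}$, our lower and upper bounds differ by the replacement of $\log k$ with $\log V$. Second, Theorem 7 and Proposition 9 show that the error for the entire system is logarithmic for the Rényi divergence of order one and linear at order infinity. A logarithmic bound at some fixed order above one would transfer exponentially small error probabilities from i.i.d. states to spreadable ones.

## Appendix: Proof of Proposition 9

We use a classical analogue of the order-dependent covariance in the example of Ref. [7]. Let $a=1/15$ and $\Delta_{jl}=ia\operatorname{sgn}(j-l)/V$. This matrix is Hermitian, has zero diagonal, and satisfies $\|\Delta\|\le a$.

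Let $Z\in\mathbb C^V$ be a centered circular Gaussian vector with covariance $\Sigma=1+\Delta$. The covariance of an increasing subsequence depends only on its length, so $Z$ is spreadable. Record for each $j$ the number $q\in\{0,1,2,3\}$ for which $i^q$ is nearest to $Z_j$. Encoding these four values in four Fock basis states of site $j$ defines a spreadable state $\rho$.

Let $x$ be the word consisting of four consecutive blocks of length $V/4$, with letters $0,1,2,3$. For every one-site state $\xi$,

$$
\langle x|\xi^{\otimes V}|x\rangle=\prod_{q=0}^3\langle q|\xi|q\rangle^{V/4}\le4^{-V}.
$$

Let $\mathbb E_x$ denote expectation under the standard complex Gaussian measure conditioned on the word $x$, an event of probability $4^{-V}$. Under this measure the $Z_j$ are independent, with means $v_j=\sqrt{2/\pi}\;i^{x_j}$ and with $\mathbb E_x|Z_j|^2=1$.

We have $\det\Sigma\le1$, because $\operatorname{tr}\Sigma=V$. We also have $1-\Sigma^{-1}\ge\Delta-a^2/(1-a)$. Jensen's inequality, applied to the ratio of the two Gaussian densities, gives

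$$
\log\big(4^V\langle x|\rho|x\rangle\big)\ge-\log\det\Sigma+\mathbb E_x\,Z^\dagger(1-\Sigma^{-1})Z\ge v^\dagger\Delta v-\frac{a^2V}{1-a}.
$$

Summing over the six pairs of blocks,

$$
v^\dagger\Delta v=\frac{2a}V\sum_{j>l}\operatorname{Im}(v_j\bar v_l)=\frac{2a}V\cdot\frac2\pi\cdot\frac{V^2}{16}\,(3-1)=\frac{aV}{2\pi}.
$$

Since $1/(30\pi)-1/210>1/200$, we obtain $\langle x|\rho|x\rangle\ge4^{-V}e^{V/200}$, which proves the proposition. ∎

## References

[1] M. Christandl, R. König, G. Mitchison and R. Renner, *One-and-a-half quantum de Finetti theorems*, Commun. Math. Phys. **273**, 473 (2007).

[2] F. G. Jeronimo, P. Wu and H. Xu, *Optimal quantum de Finetti theorems via argmax rounding*, arXiv:2608.02590.

[3] L. Ye, B. Bergh and N. Datta, *Quantum de Finetti theorems for states and channels in any distance measure*, arXiv:2609.40343.

[4] M. Christandl, R. König and R. Renner, *Postselection technique for quantum channels with applications to quantum cryptography*, Phys. Rev. Lett. **102**, 020504 (2009).

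[5] M. Berta, L. Gavalakis and I. Kontoyiannis, *A third information-theoretic approach to finite de Finetti theorems*, arXiv:2304.05360; L. Gavalakis, O. Johnson and I. Kontoyiannis, *Finite de Finetti bounds in relative entropy*, arXiv:2407.12921.

[6] V. Crismale and F. Fidaleo, *De Finetti theorem on the CAR algebra*, Commun. Math. Phys. **315**, 135 (2012).

[7] C. Krumnow, Z. Zimborás and J. Eisert, *A fermionic de Finetti theorem*, arXiv:1708.01266.

[8] C. Krumnow, Z. Zimborás and J. Eisert, *Extendibility of fermionic states and rigorous ground state approximations of interacting fermionic systems*, arXiv:2410.08322.

[9] A.-R. Negari, F. Salek, Z. Zimborás, A. Harrow, P. Hayden and J. Eisert, *Approximation theorems for fermionic Gaussian states*, arXiv:2610.01860.

[10] C. Ryll-Nardzewski, Colloq. Math. **4**, 149 (1957); O. Kallenberg, *Spreading-invariant sequences and processes on bounded index sets*, Probab. Theory Relat. Fields **118**, 211 (2000).

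[11] V. Crismale, S. Del Vecchio and S. Rossi, *On distributional symmetries on the CAR algebra*, arXiv:2209.05431.

[12] A. Berele and A. Regev, *Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras*, Adv. Math. **64**, 118 (1987).

[13] A.-A. A. Jucys, Rep. Math. Phys. **5**, 107 (1974); A. Okounkov and A. Vershik, *A new approach to representation theory of symmetric groups*, Selecta Math. **2**, 581 (1996).

[14] H. Araki and H. Moriya, *Equilibrium statistical mechanics of fermion lattice systems*, Rev. Math. Phys. **15**, 93 (2003).

[15] M. Studziński, S. Strelchuk, M. Mozrzymas and M. Horodecki, *Port-based teleportation in arbitrary dimension*, Sci. Rep. **7**, 10871 (2017).

[16] E. Tang, J. Wright and M. Zhandry, *Conjugate queries can help*, arXiv:2510.07622; A. Pelecanos, J. Spilecki, E. Tang and J. Wright, *Mixed state tomography reduces to pure state tomography*, arXiv:2511.15806; F. Girardi, F. A. Mele and L. Lami, *Random purification channel made simple*, arXiv:2511.23451.

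[17] F. de Melo, P. Ćwikliński and B. M. Terhal, *The power of noisy fermionic quantum computation*, New J. Phys. **15**, 013015 (2013).
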